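\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Generating pivot Gray codes for spanning trees of arbitrary graphs with constant delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that lists the spanning trees of any connected simple graph so that consecutive trees differ by exchanging two edges with a common endpoint. After polynomial-time preprocessing, it spends $O(1)$ time per tree in the worst case and uses polynomial space. The listing can start at any tree, is cyclic, and can be ranked and unranked in polynomial time. Efficient pivot Gray codes were previously known only for special classes, such as fans, complete graphs and split graphs. The algorithm rests on an analogue for pivots of a theorem of Naddef and Pulleyblank. If a connected graph has at least two more edges than vertices, then any two of its spanning trees are the ends of a pivot Gray code, subject only to a parity condition when all blocks are edges or even cycles.
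\end{abstract}

\section{Introduction.}

Let $G$ be a connected simple graph with $n$ vertices and $m$ edges. An \emph{edge exchange} turns one spanning tree of $G$ into another by removing an edge and inserting an edge. It is a \emph{pivot at $v$} if both edges are incident with $v$. A \emph{pivot Gray code} lists every spanning tree once, with consecutive trees related by a pivot. It is \emph{cyclic} if the last and first trees are also related by a pivot. For example, the graph with edges $12,13,23,24,34$ has the cyclic pivot Gray code
\begin{gather*}
\{12,23,24\},\ \{13,23,24\},\ \{13,23,34\},\ \{12,23,34\},\\
\{12,24,34\},\ \{13,24,34\},\ \{12,13,34\},\ \{12,13,24\}.
\end{gather*}
Such listings are Hamilton paths in the \emph{pivot graph} $F(G)$, whose vertices are the spanning trees and whose edges are the pivots. See \cite{Mutze} for a survey of Gray codes.

For unrestricted exchanges the theory is classical. Cummins \cite{Cummins} and Shank \cite{Shank} found Hamilton cycles, and Holzmann and Harary \cite{HH} extended this to matroids. Naddef and Pulleyblank \cite{NP} proved that the graph of every $0/1$-polytope other than a hypercube is \emph{Hamilton-connected}: any two vertices are the ends of a Hamilton path. Smith \cite{Smith} and Merino, M\"utze and Williams \cite{MMW} gave efficient algorithms. The standard method recurses on $G-e$ and $G/e$. It breaks down for pivots, because edges that meet in $G/e$ need not meet in $G$.

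Pivot Gray codes have therefore been found one class at a time. Cameron, Grubb and Sawada \cite{CGS} treated fans, and Behrooznia and M\"utze \cite{BM} treated outerplanar triangulations. Liu, Wong, Lam and Im \cite{LWLI} generated a pivot Gray code for complete graphs in constant amortized time, in response to a question of Knuth \cite[Ex.~7.2.1.6--101]{Knuth}. For arborescences, Bonamy, Hoffmann, Legrand-Duchesne and Rote \cite{BHLR} settled tournaments. Liu and Wong \cite{LW} then obtained constant amortized time for complete and split digraphs, and for suitably rooted proper interval digraphs. They also report unpublished work of M\"utze on listings with prescribed ends in complete graphs. This line of work asks the following questions \cite{CGS,BM,LWLI,BHLR}:
\begin{itemize}
\item Does every connected graph have a pivot Gray code?
\item Can it be generated in constant time per tree?
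\item Can it be ranked and unranked efficiently?
\end{itemize}
We answer all three. As usual, the algorithm runs on a word RAM and reports the two exchanged edges at each step.

\begin{theorem}\label{thm:alg}
Given a connected simple graph $G$ with a cycle and a spanning tree $s$, a cyclic pivot Gray code starting at $s$ can be generated in $O(1)$ worst-case time per tree, using polynomial preprocessing time and polynomial space. The listing can be ranked and unranked in polynomial time.
\end{theorem}

The constant and the polynomials are absolute. The algorithm has to prescribe both ends of the listings in its subproblems, and this leads to our second result.

\begin{theorem}\label{thm:hc}
Let $G$ be a connected simple graph with $m\ge n+2$. If every block of $G$ is an edge or an even cycle, then $F(G)$ is bipartite, and any two trees of opposite colors are the ends of a Hamilton path. Otherwise $F(G)$ is Hamilton-connected.
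\end{theorem}

As in \cite{BHLR}, we contract edges only into a root, and we never pivot at that root. Section~\ref{sec:paths} proves a rooted version of Theorem~\ref{thm:hc}. That proof cuts and splices whole Hamilton cycles, so it does not itself give a polynomial-space algorithm. Section~\ref{sec:alg} uses it only for subproblems of bounded complexity, and shows that every other subproblem is solved by concatenating two smaller listings. Section~\ref{sec:final} contains final remarks.

\section{Hamilton paths in pivot graphs.}\label{sec:paths}

\subsection{Rooted blocks and instances.}

From now on a \emph{block} is a loopless $2$-connected multigraph. This includes the \emph{digon}, which consists of two parallel edges. Blocks are of two kinds.
\begin{itemize}
\item A \emph{free} block is simple, and all pivots are permitted in it.
\item A \emph{rooted} block has a root $r$. Only edges at $r$ may be parallel, and only pivots at vertices other than $r$ are permitted.
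\end{itemize}
An \emph{instance} $I$ is a list of blocks, and a \emph{state} is a choice of a spanning tree in each block. The edges outside a state are its \emph{holes}, and their number is the \emph{rank} of $I$. The graph $F(I)$ joins two states that differ by a permitted pivot, so it is a Cartesian product over the blocks. Taking the blocks of $G$ other than bridges, all free, gives $F(I)=F(G)$. Giving a root to a free block only removes edges from $F(I)$.

A rooted cycle of length $\ell$ contributes the path $P_\ell$ on $\ell$ vertices to the product, and it is \emph{open} if $\ell\ge3$. A free cycle contributes $C_\ell$. A block that is not a cycle is \emph{thick}. An instance is a \emph{cactus} if it has no thick block, and a \emph{grid} if all its blocks are open cycles. A cactus is \emph{bipartite} if it has no free odd cycle; its states then have two colors.

A \emph{branch vertex} has degree at least three. A \emph{theta} is a block with exactly two branch vertices that is free or is rooted at one of them. A \emph{bond} is a theta with two vertices. A \emph{chain} of a thick block is a maximal path whose inner vertices are non-root vertices of degree two. A chain is \emph{long} if it has at least two edges. It contains at most one hole, and it is \emph{complete} in a state if it contains none. \emph{Top} edges and \emph{top} chains are those at a root. We also regard a rooted cycle, read from its root, as a top chain. A \emph{bundle} is a maximal set of two or more parallel edges, and an edge in no bundle is \emph{single}.

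Let $e=rv$ be a top edge of a block $B$ of $I$. We obtain $I-e$ and $I/e$ by replacing $B$ with the blocks of $B-e$ or $B/e$, discarding bridges and loops. The blocks containing the root are rooted, and the others are free. Then $F(I-e)$ and $F(I/e)$ are subgraphs of $F(I)$ that partition its states. At most one block of $B-e$ contains $r$, since $B-r$ is connected. The blocks of $B/e$ correspond to the components of $B-r-v$, and their non-root vertices keep their degrees. This gives two facts.
\begin{itemize}
\item[(F1)] If $I-e$ is a grid, then $B$ is a cycle or a theta of rank two, and all other blocks of $I$ are open cycles.
\item[(F2)] If $B$ is thick, then $B/e$ has a thick block unless $B$ is a theta and $e$ is a whole chain.
\end{itemize}

Let $E$ be the set of all edges between $r$ and $v$. For a state $x$ of $I-E$, let $f$ be the first edge on the path from $v$ to $r$ in $x$, and put
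\[
\varphi(x)=x-f+e .
\]
This is a pivot at $v$. It leads to a state of $I/e$ in which $f$ is a missing top edge. Distinct states with the same image are adjacent, by a pivot at $v$. A \emph{leaf state} is a state that contains $e$ and no other edge of $B$ at $v$. Leaf states exist because $B-v$ is connected.

\begin{lemma}\label{lem:phi}
Suppose that $v$ has a neighbor other than $r$.
\begin{itemize}
\item[(a)] If $I-E$ has rank at least two, then for each $z$ there are at least two states $y$ of $I-E$ with $\varphi(y)\ne z$.
\item[(b)] Each leaf state $z$ has a preimage $x$ such that all neighbors of $z$ in $F(I/e)$, with at most one exception, are images of neighbors of $x$ in $F(I-E)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $z=\varphi(x)$ for some $x$. Each hole of $x$ in $I-E$ has a non-root end $w\ne v$, and it can be inserted by a pivot at $w$. Let $y$ be the result. If $\varphi(y)=z$, then both exchanged edges are also incident with $v$. They are then parallel and avoid the root, which is impossible. Two different holes give two different states $y$.

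(b) Choose a neighbor $u\ne r$ of $v$ such that no other neighbor of $v$, except $r$, is an ancestor of $u$ in $z$. Put $f=uv$ and $x=z-e+f$. A pivot of $I/e$ makes $u$ a descendant of $v$ only if it inserts an edge $wv$ by a pivot at $w$, where $w$ is $u$ or an ancestor of $u$. This forces $w=u$, so there is only one such pivot. For every other neighbor $z'$ of $z$, the state $z'-e+f$ is a preimage of $z'$ adjacent to $x$.
\end{proof}

\subsection{Cacti and instances of rank two.}

The next lemma is known \cite{CQ}. We include a proof because we need it to be constructive.

\begin{lemma}\label{lem:cyl}
Let $p\ge3$ and $q\ge2$. Distinct vertices $s,t$ of the cylinder $C_p\,\Box\,P_q$ are the ends of a Hamilton path, provided that they have opposite colors when $p$ is even.
\end{lemma}

\begin{proof}
Let $q=2$. If $s,t$ form a rung, go around one layer and come back in the other. Otherwise zigzag from $s$ along one of the two arcs towards the rung containing $t$, covering each rung passed. The parity assumption lets us choose the arc so that we arrive in the layer opposite $t$. Continue in that layer through all remaining rungs, and come back to $t$ in the other layer.

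Let $q\ge3$. If $s$ and $t$ both avoid an end layer, apply induction without that layer. The path uses an edge within the adjacent layer, and we splice the missing layer into this edge. Otherwise $s$ and $t$ lie in opposite end layers. Traverse the layer of $s$, step into the next layer, and apply induction.
\end{proof}

Consider a cactus $I$ of rank at least two that is not a grid. If it has a free cycle, choose one, of odd length if possible. Together with a Hamilton path of the remaining factors, it gives a spanning cylinder of $F(I)$. If there is no free cycle, then $I$ has a digon. The digon and one further block form a ladder $P_2\,\Box\,P_\ell$, whose boundary is a Hamilton cycle. In rank at least three this again gives a spanning cylinder. In both cases the cylinder is bipartite exactly when $I$ is.

Call a state \emph{tame} if every edge of $F(I)$ at that state lies on a Hamilton cycle.

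\begin{lemma}\label{lem:two}
If $I$ has rank two and is not a grid, then $F(I)$ has a Hamilton cycle and at least three tame states.
\end{lemma}

\begin{proof}
For a cactus, either Lemma~\ref{lem:cyl} makes every state tame, or $F(I)$ is a ladder and its four corners are tame. Otherwise $I$ is one block consisting of three paths between two branch vertices. There are three cases.

\emph{The root is a branch vertex.} Write a state as a word of length three, with $*$ for the complete chain. For each other chain, record the number of edges between its hole and the non-root branch vertex. For chain lengths at most two, the following are Hamilton cycles:
\[
\begin{array}{ll}
(1,1,1): & {*}00,\ 0{*}0,\ 00{*};\\
(1,1,2): & {*}00,\ {*}01,\ 0{*}1,\ 0{*}0,\ 00{*};\\
(1,2,2): & {*}10,\ {*}11,\ {*}01,\ 0{*}1,\ 0{*}0,\ {*}00,\ 00{*},\ 01{*};\\
(2,2,2): & {*}10,\ {*}11,\ {*}01,\ {*}00,\ 00{*},\ 0{*}0,\ 0{*}1,\ 1{*}1,\ 1{*}0,\ 10{*},\ 11{*},\ 01{*}.
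\end{array}
\]
If a chain begins with $e_1e_2e_3$, contract $e_1,e_2$ and take a Hamilton cycle by induction. A state missing $e_3$ has only one neighbor containing $e_3$, so this cycle has an edge between two states missing $e_3$. The states missing $e_1$ or $e_2$ form a ladder. Its boundary cycle contains the corresponding edge between states missing $e_2$, so the two cycles can be joined. Finally, the three states whose holes are both top edges have degree two, and hence are tame.

\emph{The root has degree two.} Let $c,c'$ be the top chains, ending at $u,w$. Let $a_1\cdots a_\alpha$ and $b_1\cdots b_\beta$ be the other chains, read from $u$ to $w$, with $\alpha\le\beta$. Since $u$ and $w$ are not the root, $\beta\ge2$. The states with a hole on $c$ form a cylinder $Z=C_{\alpha+\beta}\,\Box\,P_{|c|}$, possibly with just one layer. Consider the layer in which the last edge of $c$ is missing, and name its states by their other hole. Each such state $p$ has one neighbor $\bar p$ outside $Z$, and no other edges leave $Z$.

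Call an edge $pq$ of this layer a \emph{handle} if the states outside $Z$ have a Hamilton path from $\bar p$ to $\bar q$. These states are those of the theta obtained by contracting $c$. In that theta, $\bar a_1=\bar b_1$ has degree two. The previous case therefore shows that $b_1b_2$ is a handle, and that $a_1a_2$ is one if $\alpha\ge2$. If $\alpha=1$, then $a_1b_\beta$ is a handle. To see this, take the path $\bar b_1,\dots,\bar b_\beta$, and splice into its first edge a Hamilton cycle of the cylinder of states with a hole on $c'$. Thus there are two handles, which between them meet $a_1$ and $b_1$.

Given any edge $g$ of $Z$, choose a handle $h\ne g$. There is a Hamilton cycle of $Z$ through $g$ and $h$. Indeed, start with the layer cycles, and join consecutive layers by switching across squares. Each switch must avoid the position of the preceding switch, or that of $h$ for the first one. It must also avoid the position of $g$ if $g$ lies within a layer, and it must create $g$ if $g$ joins those two layers. This is possible because a layer has at least three edges. Replacing $h$ by its path outside $Z$ gives a Hamilton cycle of $F(I)$.

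So every edge of $Z$ lies on a Hamilton cycle, as do $a_1\bar a_1$ and $b_1\bar b_1$. Hence $a_1$ and $b_1$ are tame. Exchanging $c$ and $c'$ gives two more tame states.

\emph{The block is free.} At least two chains are long, so at least four states have both holes on long chains. A pivot from such a state leaves one hole in place. Root the block at an inner vertex of the chain of that hole. The pivot is now an edge of a cylinder $Z$ as above, so it lies on a Hamilton cycle.
\end{proof}

\subsection{Hamilton path construction.}

A pair of distinct states $s,t$ is \emph{admissible} if both of the following hold:
\begin{itemize}
\item $I$ has a free block, or some top chain has a hole in $s$ or in $t$;
\item $s$ and $t$ have opposite colors if $I$ is a bipartite cactus.
\end{itemize}
The first condition is automatic when some block is a cycle.

\begin{theorem}\label{thm:rooted}
Let $I$ be an instance that is not a grid.
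\begin{itemize}
\item[(a)] $F(I)$ is a single edge or has a Hamilton cycle. If the rank is at least two, it has at least three tame states.
\item[(b)] If the rank is at least three, then every admissible pair is joined by a Hamilton path.
\end{itemize}
These paths and cycles can be constructed in time polynomial in the number of states.
\end{theorem}

\begin{proof}
We use induction on the number of edges. Part (a) is clear in rank one and is Lemma~\ref{lem:two} in rank two. In higher rank it follows from (b). If there is a free block, then every state is tame. Otherwise every state missing a given top edge is tame, and there are at least three such states.

For a cactus, (b) follows from Lemma~\ref{lem:cyl}. So let $I$ have a thick block, and let $s,t$ be admissible. Root each free thick block at an end of one of its holes in $s$. The pair remains admissible.

\medskip\noindent
\textbf{Claim.} \emph{Let $e$ be a single top edge missing from $s$ or $t$. If $I-e$ is not a grid and $I/e$ has a thick block, then there is a Hamilton path from $s$ to $t$.}

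\smallskip
Say $e\notin s$. The instance $I/e$ has the same rank as $I$, and each $\varphi(x)$ misses one of its top edges. By induction, $\varphi(x)$ is joined to every other state of $I/e$ by a Hamilton path of $F(I/e)$. Let $s=x_0,x_1,\dots,x_N$ be a Hamilton cycle of $F(I-e)$.

Suppose $e\in t$. It suffices to find a Hamilton path of $F(I-e)$ from $s$ to a state $x$ with $\varphi(x)\ne t$. The cycle provides one unless $\varphi(x_1)=\varphi(x_N)=t$. In that case Lemma~\ref{lem:phi}(a) gives an index $i\ge1$ with $\varphi(x_i)=t\ne\varphi(x_{i+1})$. The states $x_i$ and $x_N$ are adjacent, and we take $x_0,\dots,x_i,x_N,\dots,x_{i+1}$.

Suppose $e\notin t$. Cut the cycle into two paths, one from $s$ to a state $a$ and one from a state $b$ to $t$. If $\varphi(a)\ne\varphi(b)$, join them through a Hamilton path of $F(I/e)$. Otherwise $a$ and $b$ are adjacent, and we obtain a Hamilton path of $F(I-e)$ from $s$ to $t$. By Lemma~\ref{lem:phi}(a), two consecutive states on it have different images. Insert a Hamilton path of $F(I/e)$ between them. This proves the Claim.

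\medskip\noindent
\textbf{Case 1: there is an open cycle, or a thick block has a long top chain.}
Choose a top edge $e=rv$ on an open cycle if there is one, and on such a chain otherwise. By (F1) and (F2), $I-e$ is not a grid and $I/e$ has a thick block. By the Claim, we may assume $e\in s\cap t$. Then $s,t$ are admissible in $I/e$, and we take a Hamilton path between them there.

Since $v$ has degree two, $\varphi$ is injective and all its images are leaf states. Among three tame states of $I-e$, choose $x$ with $\varphi(x)\notin\{s,t\}$. By Lemma~\ref{lem:phi}(b), one of the two path edges at $\varphi(x)$ is the image of an edge $xx'$. Replace it by a detour along a Hamilton path of $F(I-e)$ from $x$ to $x'$.

\medskip\noindent
\textbf{Case 2: Case 1 fails, and a top edge $e=rv$ of a thick block $B$ is missing from $s$ or $t$.}
If $e$ is single, then $B$ is not a theta, since a theta with no long chain is a bond. The Claim then applies by (F1) and (F2).

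So let $e$ lie in a bundle $E$. If $B$ is a bond, remove one edge other than $e$ from $E$, so that still $d=|E|\ge2$. Put $X=F(I/e)$, and let $Y$ be the subgraph on the states that avoid $E$. The other states contain the product $K_d\,\Box\,X$, and each $y\in Y$ is adjacent to all $d$ copies of $\varphi(y)$. If $B$ is a bond, then $\varphi$ identifies $Y$ with $X$. If it is also the only block, then $F(I)$ is complete and we are done.

In all remaining situations, each of $X$ and $Y$ is an edge or has a Hamilton cycle. For a bond this holds because $I$ has no open cycles. Otherwise $I/e$ has a thick block by (F2). Moreover $I-E$ is not a grid. If it were, $B-E$ would be a path, or an open cycle through $r$ with a possibly trivial path attached, and $B$ would have a long top chain.

We next find $a,b\in Y$ such that
\begin{equation}\label{eq:ab}
\text{$Y$ has a Hamilton path from $a$ to $b$, and $X$ has one from $\varphi(a)$ to $\varphi(b)$.}
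\end{equation}
For a bond, take the ends of any Hamilton path. Otherwise the rank of $I/e$ is one more than that of $I-E$. If $I-E$ has rank at least two, Lemma~\ref{lem:phi}(a) gives an edge $ab$ on a Hamilton cycle of $Y$ with $\varphi(a)\ne\varphi(b)$, and induction applies to $X$. If it has rank one, then $Y$ is an edge or a cycle. We then apply Lemma~\ref{lem:phi}(b) to a leaf state on a Hamilton cycle of $X$.

We also use the following fact about a path $Q=z_1\cdots z_N$.
\begin{itemize}
\item[(L)] From any vertex, $K_d\,\Box\,Q$ has a Hamilton path ending at some copy of $z_1$.
\end{itemize}
To see this, walk to $z_N$ within one copy of $Q$. Then return to $z_1$, visiting all unvisited copies of each $z_i$ on the way. There are now three possibilities.

If $s\in Y$ and $t\notin Y$, or vice versa, traverse $Y$ from $s$ to some state $y$. Apply (L) from $t$ to a Hamilton path of $X$ with $z_1=\varphi(y)$, and join the two paths.

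If $s,t\in Y$, cover $Y$ by two disjoint paths, from $s$ to $y$ and from $y'$ to $t$. Apply (L) from a copy of $\varphi(y')$ to a Hamilton path of $X$ with $z_1=\varphi(y)$, and join the three paths.

If $s,t\notin Y$, let $z_1\cdots z_N$ be the path of $X$ in \eqref{eq:ab}. We may assume that $s$ and $t$ are copies of $z_i$ and $z_j$ with $i\le j$. If $i<j$, apply (L) to $z_1\cdots z_i$ from $s$, and to $z_N\cdots z_{i+1}$ from $t$. If $i=j$, go from $s$ through all copies of $z_{i-1},\dots,z_1$, and from $t$ through all remaining copies of $z_i,\dots,z_N$. Either way, the two paths cover $K_d\,\Box\,X$ and end at copies of $\varphi(a)$ and $\varphi(b)$. Join them through $Y$.

\medskip\noindent
\textbf{Case 3: Cases 1 and 2 both fail.}
By admissibility, $I$ has a block $Z$ that is a digon or a free cycle. Let $e=rv$ be a top edge of a thick block $B$. This block has no bundle and no long top chain. Hence $I/e$ has a thick block, and by induction it has a Hamilton path from $s$ to $t$.

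Every edge of $F(I-e)$ lies on a Hamilton cycle. In rank at least three this follows by induction, since $I-e$ contains $Z$. In rank two, the only cycle of $B-e$ is free, because $B$ has no bundle or long top chain, and Lemma~\ref{lem:cyl} applies. So if some leaf state is different from $s$ and $t$, we finish as in Case~1. Otherwise there are at most two leaf states. Then $I$ consists of $B$ and a digon, and $s,t$ differ only in the digon. Follow a Hamilton path of $F(B)$ from $s$, switch the digon, and come back to $t$.

\medskip
Each step of this proof makes at most two recursive calls, on disjoint sets of states, and otherwise takes polynomial time. This proves the last assertion.
\end{proof}

Theorem~\ref{thm:hc} is the case of Theorem~\ref{thm:rooted}(b) in which all blocks are free.

\section{Generating pivot Gray codes with constant delay.}\label{sec:alg}

Let $\tau(I)$ be the number of states of $I$. Define its \emph{size} $\kappa(I)$ as the rank after every bundle is reduced to two edges. Our aim is a recursion in which each call takes time polynomial in the size, regardless of the lengths of chains and the multiplicities of bundles. The following lemma will pay for this time.

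\begin{lemma}\label{lem:count}
$\tau(I)\ge2^{\sqrt{\kappa(I)}/2}$.
\end{lemma}

\begin{proof}
It suffices to consider one block, with bundles reduced to two edges, and of rank $\kappa$. Order its vertices, starting with the root if there is one, so that each later vertex $w$ has $d(w)\ge1$ edges to earlier vertices. Then $\sum(d(w)-1)=\kappa$ and $\tau\ge\prod d(w)$. If at least $\sqrt\kappa$ vertices have $d(w)\ge2$, we are done.

Otherwise some $w$ has $p>\sqrt\kappa$ distinct earlier neighbors. Reorder so that $w$ comes first, followed by its former predecessors in a connected order starting at one of those neighbors. Each of the other $p-1$ neighbors now has at least two edges to earlier vertices. Thus $\tau\ge2^{\sqrt\kappa-1}$, and multiplying by $\tau\ge2$ gives $\tau^2\ge2^{\sqrt\kappa}$.
\end{proof}

\subsection{Splitting an instance.}

Let $c=e_1\cdots e_\ell$ be a top chain of a block $B$, read from the root, and let $1\le j\le\ell$. The \emph{split} at $(c,j)$ divides the states into two \emph{parts}.
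\begin{itemize}
\item The states with a hole among $e_1,\dots,e_j$ form the instance $I^-$. It is $I-e_1$ together with, if $j\ge2$, a rooted cycle on the edges $e_1,\dots,e_j$.
\item The other states form the instance $I^+=I/e_1/\cdots/e_j$.
\end{itemize}
The split is \emph{full} if $j=\ell$, and \emph{partial} otherwise. In a cycle we allow only partial splits. In a thick block we allow all full splits, and we allow partial splits if the root has degree at least three. A free block may be rooted anywhere before it is split.

A \emph{port} is a state $x$ of $I^-$ that misses $e_j$. Extending the earlier notation, let $\varphi(x)$ be the state of $I^+$ obtained by inserting $e_j$ with a pivot at its end farther along $c$.

Both parts satisfy
\begin{equation}\label{eq:size}
\kappa(I)/2-1\le\kappa(I^\pm)\le\kappa(I).
\end{equation}
The upper bound is immediate, and $I^-$ and partial contractions lose at most one in size. For a full contraction, let $v$ be the far end of $c$, and let $p$ be the number of its other neighbors that have a bundle to the root. Then $\kappa(I^+)\ge\kappa(I)-2-p$ and $\kappa(I^+)\ge p$.

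Two states are \emph{separated} by a split if they lie in different parts. Two trees of a block are separated by some allowed split exactly in the following situations.
\begin{itemize}
\item The block is a cycle or is free, and the trees are different. In a free thick block, take a chain on which they differ. Root at an end of it if one tree has no hole there, and between the two holes otherwise.
\item The block is rooted and thick, and some top chain is complete in exactly one tree.
\item The block is rooted and thick with root degree at least three, and some top chain has its holes at different positions in the two trees.
\end{itemize}
So being unseparated is an equivalence relation on the trees of a block. Moreover, each separation has a \emph{witness}: one chain or cycle whose holes determine it. Every block other than a digon has three pairwise separated trees. For a rooted theta, vary the complete chain. For any other rooted thick block, take two top chains with different far ends, and make the first, the second, or both complete.

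We must avoid splits that produce grids. Call an instance \emph{loose} if all its blocks are cycles, except possibly for one theta. In a loose instance that is not a grid, we \emph{reserve} one block. It is the theta if there is one, and we root it at a branch vertex. Otherwise it is a free odd cycle if there is one, and failing that, any block that is not an open cycle. The \emph{spares} are the unreserved cycles, together with the long chains of the theta if it has at least four chains. Counting the holes of the theta shows that
\begin{equation}\label{eq:spares}
\text{every state of a loose instance $I$ has holes on at least $\kappa(I)-2$ spares.}
\end{equation}
In a loose instance, the \emph{safe} splits are the partial splits along spares. In any other instance, every allowed split is safe.

Neither part of a safe split is a grid. Also, $I^+$ is a bipartite cactus only if $I$ is one. In the loose case, this is because both parts retain the reserved block, or a theta obtained from it. In the other case it follows from (F1) and (F2), since a split block that is the only thick block has at least two non-root branch vertices.

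A \emph{task} $(I,s,t)$ consists of an instance that is not a grid, two of its states, and a safe split separating them. The states must have opposite colors if $I$ is a bipartite cactus. The pair in a task is always admissible.

\subsection{Choosing a port.}

\begin{lemma}\label{lem:port}
Let $(I,s,t)$ be a task with $\kappa(I)\ge40$, where $s$ lies in $I^-$ and $t$ lies in $I^+$. There is a port $x$ such that $(I^-,s,x)$ and $(I^+,\varphi(x),t)$ are tasks, for suitable splits.
\end{lemma}

\begin{proof}
We first find a port that gives the required separation in each part that is not loose. We then adjust it for the loose parts.

\medskip\noindent
\textbf{Step 1.} Let $B$ and $c$ be the block and chain of the split. The other blocks of $I$ belong to both parts. If there are two of them, use one to separate $x$ from $s$ and the other to separate $\varphi(x)$ from $t$. If there is one and it is not a digon, then one of its three pairwise separated trees serves both purposes.

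We may therefore assume that $B$ has size at least $39$ and is accompanied by at most a digon. If $B$ is a theta, both parts are loose and any port will do. So assume that $B$ is not a theta. Let $v$ be the far end of $c$, and let $c_1,\dots,c_q$ be the other top chains. They do not all end at $v$. Write $B-c$ for $B$ without the edges and inner vertices of $c$. If $q\ge2$, let $L$ be the block of $B-c$ that contains the root.

Call $c_i$ \emph{visible} if the split is partial or $c_i$ does not end at $v$. A visible chain is a top chain of a thick block of $I^+$, and it is complete in $\varphi(x)$ exactly when it is complete in $x$.

\emph{(i) Suppose $q=1$.} The split is full and all blocks of $B-c$ are free. So $x$ is separated from $s$ whenever they differ on $B-c$. The vertex $v$ has two distinct non-root neighbors $u_1,u_2$ in $B-c$. Hence $B/c$ is a thick block with root degree at least three.

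If $t$ contains an edge of $B-c$ at $v$, choose $x$ with only one such edge. Otherwise choose $x$ containing $vu_1$ and $vu_2$. In both cases $\varphi(x)$ and $t$ differ on a top edge, so they are separated. There are at least two choices on $B-c$ in each case. In the first case, we can attach $v$ to either $u_1$ or $u_2$. In the second, contracting $vu_1$ and $vu_2$ creates at most one loop, so a cycle remains that is not a loop. Take a choice different from $s$.

\emph{(ii) Suppose $L$ is a cycle.} Then $q=2$, and $c_1,c_2$ have a common far end different from $v$. Both are visible, and $B-c$ has a free block. Make $c_1$ complete in $x$ exactly when it is not complete in $t$. Choose $x$ to differ from $s$ in a free block.

\emph{(iii) Suppose $L$ is thick.} Let $c_i^*$ be the top chain of $L$ containing $c_i$. Since $L$ minus its root is connected, there is a port $x_i$ that contains $c_i^*$ and no other top edge of $L$. These ports are pairwise separated in $I^-$. It suffices to find three ports that are pairwise separated in $I^-$ and whose images are pairwise separated in $I^+$. Then at most one fails for $s$ and at most one fails for $t$.

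Suppose $c_1$ and $c_2$ are visible. If $q\ge3$, take $x_1,x_2,x_3$. If $q=2$, then $c_1^*$ and $c_2^*$ have different far ends. Take $x_1$, $x_2$, and a port containing both chains.

It remains to treat the case where only $c_1$ is visible. Then the split is full, $c_2$ ends at $v$, and $L=B-c$. If $I^+$ is loose, one of $x_1,x_2$ suffices. Otherwise the unique thick block $B'$ of $B/c$ is not a theta. So $B'$ has a top chain $c'$ that starts at $v$ and has a different far end from $c_1$. Take these three ports:
\begin{itemize}
\item the port $x_2$;
\item a port containing $c_1$, $c_2$ and $c'$;
\item a port containing $c_1$ and no other top edge of $L$, in which $v$ has just one edge of $B'$.
\end{itemize}
The last one exists because $B'$ minus its root is connected. Among $c_1^*=c_1$ and $c_2^*\subseteq c_2\cup c'$, the complete chains in the three ports are respectively $c_2^*$ only, both, and $c_1^*$ only. In the first image, $c_1$ has a hole. In the second, $c_1$ and $c'$ are complete. In the third, $c_1$ is complete and $c'$ has a hole. This finishes Step~1.

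\medskip\noindent
\textbf{Step 2.} Let $f$ be the edge that $\varphi$ removes from $x$. In a loose part, disregard the at most two spares that contain $f$ or an edge of $c$. Moving a hole along any other spare leaves $x$ a port and does not change $f$. It therefore makes the same exchange in $x$ and in $\varphi(x)$.

A chain or cycle of either part consists of pieces of at most three chains of $B$, or lies in another block of $I$. Indeed, within a block of $B-c$, only the two vertices through which an $r$--$v$ path enters and leaves the block can have lost degree. Hence a witness shares edges with at most three spares of the other part. By \eqref{eq:size} and \eqref{eq:spares}, a loose part has at least $17$ spares with holes. We can thus make the following changes in turn, each on a spare that avoids the witnesses already chosen.

If $I^-$ is loose, move a hole of $x$ to the first edge of its spare, or to the second edge if $s$ misses the first. A safe split now separates $x$ from $s$. If $I^+$ is loose, do the same for $\varphi(x)$ and $t$. Finally, if $I^-$ is a bipartite cactus and $x$ has the color of $s$, move a hole by one edge along a further spare.

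If $I^+$ is a bipartite cactus, then so are $I$ and $I^-$. In that case $\varphi(x)$ has the color of $s$, which is opposite to that of $t$. So both triples are tasks.
\end{proof}

\subsection{The algorithm and its analysis.}

Lemma~\ref{lem:port} gives Algorithm~\ref{alg:gen}. By \eqref{eq:size}, a recursive call that reaches the base case has rank at least $19$, so Theorem~\ref{thm:rooted} supplies its path. By induction, the algorithm traverses a Hamilton path of $F(I)$ from $s$ to $t$.

\begin{algorithm}[ht]
\caption{Generating a pivot Gray code for a task.}\label{alg:gen}
\begin{algorithmic}[1]
\Procedure{Gen}{$I,s,t$}
\If{$\kappa(I)<40$}
  \State output the pivots of the stored path from $s$ to $t$
\ElsIf{$s$ lies in $I^-$}
  \State $x\gets$ the port of Lemma~\ref{lem:port} for $(I,s,t)$
  \State \Call{Gen}{$I^-,s,x$}; output the pivot from $x$ to $\varphi(x)$; \Call{Gen}{$I^+,\varphi(x),t$}
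\Else
  \State $x\gets$ the port of Lemma~\ref{lem:port} for $(I,t,s)$
  \State \Call{Gen}{$I^+,s,\varphi(x)$}; output the pivot from $\varphi(x)$ to $x$; \Call{Gen}{$I^-,x,t$}
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $I_0$ be the instance of free blocks of $G$. If $\kappa(I_0)<40$, then $G$ has polynomially many spanning trees, and we store a cycle given by Theorem~\ref{thm:rooted}(a). Otherwise we choose a neighbor $t$ of $s$ that makes a task. Any neighbor will do if $I_0$ is not loose. If it is loose, move a hole by one edge along a spare. The call \textsc{Gen}$(I_0,s,t)$ then produces a cyclic pivot Gray code.

\emph{Representation.} Store each chain, cycle and bundle as a doubly linked list of edges of $G$, together with its length. Chains and cycles are linked without a fixed orientation, so that they can be concatenated in either direction. The \emph{skeleton} of $I$ has one record for each list and describes how the lists meet. It has $O(\kappa(I))$ records. A state is given by a pointer to each hole on a chain or cycle, with its integer position, and a pointer to the edge used in each bundle, if any.

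A partial split can be made immediately after the earlier of the two holes. The root of a free block can be placed at a chain end or next to a hole. Lists are therefore cut only at known pointers. The trees in Lemma~\ref{lem:port} can be chosen on the skeleton, with each hole within two edges of an end of a chain or cycle. Colors are read off from the integer positions. Forming a part takes a block decomposition of the skeleton and $O(\kappa(I))$ list operations, which are undone when the call returns. So a call with $\kappa(I)\ge40$ takes $\kappa(I)^{O(1)}$ time, apart from its recursive calls.

\emph{Base cases.} Up to the names of its edges, a task of size less than $40$ is described by a skeleton of bounded size and a bounded number of integers that are at most $m$. There are polynomially many such descriptions, and each has polynomially many states. During preprocessing we use Theorem~\ref{thm:rooted} to store a path for each description of rank at least three, recording edges by their positions in the lists.

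A base call copies its lists into arrays, looks up its path, and replays it. It has a bounded number of lists, each with at most $\tau(I)$ edges. Hence it takes $O(\tau(I))$ time.

\emph{Total time.} Consider a call on $I$, and fix $k\ge40$. By \eqref{eq:size}, the calls of size at least $k$ in its recursion tree, if any, form a subtree containing the root. The children that leave this subtree partition the states of $I$. They outnumber the calls in the subtree, and each has size at least $k/2-1$. By Lemma~\ref{lem:count}, the total time outside the base calls is at most
\[
\tau(I)\sum_{k\ge40}k^{O(1)}\,2^{-\frac12\sqrt{k/2-1}}=O(\tau(I)).
\]
The base calls also partition the states. So the whole call takes $O(\tau(I))$ time, and it outputs $\tau(I)-1$ pivots.

\emph{Space.} In each recursive call, the number of edges plus the number of edges in thick blocks decreases. The depth is thus at most $2m$, and the space is polynomial.

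\emph{Worst-case delay.} Consider any time interval in which $N$ pivots are output. The calls contained in this interval take $O(N)$ time in total. Any other call that does work in the interval is on the stack at its beginning or its end. There are $O(m)$ such calls, each doing polynomial work of its own. The interval therefore contains at most $CN+A$ operations, where $C\ge1$ is an absolute constant and $A$ is polynomial in $m$.

We now buffer the output, as in Uno \cite{Uno}. During preprocessing, fill a queue with $A+2$ pivots, or with all of them if there are fewer. For each pivot removed, run the generator for $C$ operations, pausing when the queue is full. After $j$ removals since the queue was last full, at least $j-A$ new pivots have arrived, unless the generator has finished. So the queue does not run empty before the end of the listing, and each output takes $O(1)$ time.

\emph{Ranking and unranking.} Make all choices by fixed rules. The matrix-tree theorem \cite{Kirchhoff} gives $\tau(I^-)$ and $\tau(I^+)$ in polynomial time. Given a tree or a position, we descend into the part that contains it, adjusting the position when this part is listed second. After at most $2m$ steps we reach a stored path, which we search.
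\end{proof}

\section{Final remarks.}\label{sec:final}

For a plane graph, Behrooznia and M\"utze \cite{BM} asked for Gray codes in which the exchanged edges share both a vertex and a face. Theorem~\ref{thm:alg} provides such codes, with constant delay, for two classes. In a plane graph of maximum degree three, any two edges at a vertex share a face. For a plane triangulation with at least four vertices, apply the theorem to the dual graph, which is simple, and pass to complements of trees. The exchanged edges then lie on a common triangle. We do not settle the question for all plane graphs.

Our pivots may reverse a path of parent pointers, so the results do not address Knuth's question on arborescences \cite[Ex.~7.2.1.6--102]{Knuth}. The tables for the base cases have polynomial size of high degree, which we have not tried to reduce. For complete graphs, the algorithm of \cite{LWLI} uses much less space. It would be interesting to obtain constant delay for all graphs with linear space and linear preprocessing time.

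\end{document}
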